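\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\fsgd}{F_\sigma \cap G_\delta}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\str}[1]{\langle #1 \rangle}

\title{The Largest Extension of Linear Arithmetic\\
That Can Be Handled with Weak Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boigelot, Jodogne and Wolper proved that every set definable in linear
arithmetic over the reals and integers is recognized by a weak
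deterministic automaton. This paper determines exactly how far their
theorem extends. In each base $r$, there is a greatest extension of
linear arithmetic with this property. It is obtained by adding B\"uchi's
function $V_r$ on the integers and the sets
$\{1,r^{-\ell},r^{-2\ell},\ldots\}$. Any weakly recognizable relation
outside this extension, whatever its arity, defines all bounded
recognizable sets. This answers in particular a question of Balderrama
and Hieronymi on Cantor sets. Whether a given weak automaton represents a
relation of the extension can be decided in polynomial time.
\end{abstract}

\section{Introduction}

Writing numbers in a base $r\geq 2$ turns sets of real vectors into
languages of infinite words. When such a language is accepted by a
B\"uchi automaton, the set is said to be recognizable. Recognizable sets
include addition, order and the integers, and are closed under
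first-order definitions~\cite{BRW98}. Automata thus decide the theory of
$\str{\R,\Z,+,\leq}$, and still do so after arbitrary recognizable
predicates have been added to it. The practical obstacle is that
quantifier alternation calls for complementing B\"uchi automata.

Boigelot, Jodogne and Wolper~\cite{BJW05} removed this obstacle for
$\str{\R,\Z,+,\leq}$ itself. They showed that its definable sets lie in
the Borel class $\fsgd$, and deduced that they are weakly recognizable,
i.e., accepted by weak deterministic automata. These can be handled
almost like automata on finite words. However, weakly recognizable sets
are not closed under first-order definitions. The middle-thirds Cantor
set is weakly recognizable in base~$3$, whereas the set of the endpoints
of its gaps is not. Which predicates can then be added to linear
arithmetic without losing the theorem of~\cite{BJW05}?

Partial answers are known on both sides. The powers of a fixed number
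preserve the topological tameness of the real line, as shown by van den
Dries~\cite{vdD85} and, in greater generality, by Friedman and
Miller~\cite{FM01}. In the other direction, Balderrama and
Hieronymi~\cite{BH17} proved that the Cantor sets obtained by forbidding
some of the digits $1,\ldots,r-2$ define all bounded recognizable sets.
They asked whether every recognizable Cantor set does so. The work
closest to ours is that of Bell and Block Gorman~\cite{BBG23}. They
showed that a bounded recognizable set with a countable closure is
definable from $r^{-\ell\N}=\{1,r^{-\ell},r^{-2\ell},\ldots\}$ for some
$\ell$, and in turn defines such a sequence if it is infinite. They also
characterized these as the only model-theoretically tame sets among those
whose coordinate projections have closures of Hausdorff dimension less
than~$1$. This restriction excludes every relation that contains a line
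segment.

We answer the question for all relations. Let $\cW_r$ be the expansion of
$\str{\R,\Z,+,\leq}$ by B\"uchi's function $V_r$ on the integers and by
the sets $r^{-\ell\N}$. Our main result (Theorem~\ref{thm-main}) is that
all sets definable in $\str{\R,\Z,+,\leq,X}$ are weakly recognizable
\emph{if and only if} $X$ is definable in $\cW_r$. Moreover, a weakly
recognizable $X$ that is not definable in $\cW_r$ defines every bounded
recognizable set. The ``if'' part is close to the results
of~\cite{BJW05,vdD85,FM01}, and we give a short direct proof of it. The
contribution lies in the converse.

The argument is geometric. Each state of an automaton accepts a subset of
the unit cube, and each loop at this state makes the subset self-similar
around some point. Suppose that, at every state, the subset is invariant
in the directions that join these points. It can then be rebuilt from
simpler sets by rescaling with powers of $r$. If invariance fails at some
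state, two loops copy a boundary point exponentially many times along a
line. We trap these copies in a definable subset of a lattice, and
recover the digits of real numbers by taking sums.

Several ingredients come from earlier work. Turning self-similarity into
a conical structure, and combining several apexes, is the method by which
Boigelot, Brusten and Leroux~\cite{BBL09} extended the Cobham--Semenov
theorem to the reals; see also~\cite{BBB10}. Leroux~\cite{Ler05} attached
affine spaces to the strongly connected components of automata over the
integers. Endpoints of gaps and sums of Cantor sets are used
in~\cite{BH17}, where an explicit description of the digits is available.

The geometric criterion can be checked in polynomial time
(Theorem~\ref{thm-algo}). The same algorithm tells whether a bounded
weakly recognizable set is definable in $\str{\R,+,\leq,1}$. For this
last problem, Milchior~\cite{Mil17} gave an efficient solution in
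dimension one, and B\`es and Choffrut~\cite{BC22} proved decidability in
every dimension.

\section{Automata-Theoretic and Logical Background}
\label{sec-background}

Throughout, $I=[0,1]$, $0\in\N$, and $\|\cdot\|$ is the maximum norm.
``Definable'' means first-order definable without parameters. We write
$\mathcal{S}\equiv\mathcal{S}'$ when two structures define the same sets.

\subsection{Recognizable Sets}

Let $\Sigma=\{0,\ldots,r-1\}^n$. The \emph{value} of a word
$d_1d_2\cdots\in\Sigma^\omega$ is $\sum_i r^{-i}d_i\in I^n$. An
\emph{encoding} of $x\in\R^n$ is a word $w_I\star w_F$, where
$w_I\in\Sigma^+$ denotes a vector $z\in\Z^n$ in $r$'s complement notation
and $w_F\in\Sigma^\omega$ has the value $x-z$. A \emph{Real Vector
Automaton} (RVA) for $X\subseteq\R^n$ is a B\"uchi automaton that accepts
all the encodings of the elements of $X$, and no other word. An automaton
is \emph{weak} if, within each strongly connected component, either all
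states or none are accepting. The set $X$ is \emph{recognizable} if it
has an RVA, and \emph{weakly recognizable} if it has a weak deterministic
one.

For $z\in\Z\setminus\{0\}$, let $V_r(z)$ be the largest power of $r$ that
divides $z$, and let $V_r(0)=1$. We use four standard facts.

\begin{itemize}
\item[(A)]
Recognizable sets include $\Z$, $+$ and $\leq$, and are closed under
first-order definitions~\cite{BRW98}. They are the same in the bases $r$
and $r^e$, for $e\geq1$ (see~\cite{BBB10}). A subset of $\Z^n$ is
recognizable if and only if it is definable in
$\str{\Z,+,\leq,V_r}$~\cite{BHMV94}.
\item[(B)]
A nonempty recognizable set contains a rational point, because a nonempty
$\omega$-regular language contains an ultimately periodic word. Hence two
recognizable sets with the same rational points are equal, and a finite
recognizable set consists of rational points.
\item[(C)]
A recognizable set is weakly recognizable if and only if it belongs to
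$\fsgd$, i.e., both it and its complement are countable unions of closed
sets. Sufficiency is proved in~\cite[Sections 5 and 6]{BJW05}.
Conversely, the encodings accepted by a weak deterministic automaton form
a countable union of compact sets, as do those it rejects, and decoding
is continuous.
\item[(D)]
If $S\subseteq\R$ belongs to $\fsgd$, then its boundary $\partial S$ is
nowhere dense. Indeed, by Baire's theorem, two disjoint $G_\delta$ sets
cannot both be dense in an interval.
\end{itemize}

\subsection{Extensions of Linear Arithmetic}

Let $D=\{(t,s)\mid t\in r^{-\N},\ s\in t\Z\cap I\}$. We consider the
structures
\[
\cR_0=\str{\R,+,\leq,1},\qquad
\cR_\ell=\str{\cR_0,\,r^{-\ell\N}}\quad(\ell\geq1),\qquad
\cR_\infty=\str{\cR_0,D},
\]
\[
\cW_r=\str{\R,\Z,+,\leq,V_r,\,(r^{-\ell\N})_{\ell\geq1}}.
\]
All their predicates are recognizable. Rational affine maps are definable
in each of them. Since $r^{-\ell\N}$ is a finite union of rational
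multiples of $r^{-e\ell\N}$, fact~(A) gives $\cW_{r^e}\equiv\cW_r$. By
(A) and (C), replacing $r^e$ by $r$ does not affect weak recognizability
either. \emph{We therefore assume that $r$ is not a perfect power.}

The next lemma is a variant of a result of~\cite{BRW98}.

\begin{lemma}\label{lem-full}
Every bounded recognizable set is definable in $\cR_\infty$. Some subset
of $I$ definable in $\cR_\infty$ does not belong to $\fsgd$.
\end{lemma}

\begin{proof}
The first projection of $D$ is $r^{-\N}$. For $t=r^{-k}$ and $x\in[0,1)$,
let $x_t$ be the greatest $s\leq x$ such that $(t,s)\in D$. For $k\geq1$,
the $k$-th digit of $x$ is the $d\in\{0,\ldots,r-1\}$ such that
$x_t-x_{rt}=dt$. It is thus definable from $x$ and $t$. We give the
number $1$ the digits $(r-1)^\omega$.

Every set of positions is the set of those at which one of two numbers
has the digit $1$: use one number for the even positions and one for the
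odd ones. Hence every monadic second-order property of the digits of
$x\in I^n$ can be expressed in $\cR_\infty$. This includes acceptance by
a B\"uchi automaton~\cite{Buc62}. Any bounded set is sent into $I^n$ by a
rational affine bijection, which proves the first claim. For the second,
the other projection of $D$ has the boundary $I$, and (D) applies.
\end{proof}

\section{Topological Properties of the Extended Arithmetic}
\label{sec-cells}

In this section, we show that the sets definable in $\cW_r$ belong to
$\fsgd$. In the spirit of~\cite{FM01}, we do so for a larger class, which
does not depend on the base.

\begin{definition}
Let $H$ be a finite set of linear forms on $\R^n$ with integer
coefficients. Let $E=\Z+E_0$, where $E_0\subseteq\R$ is countable and
compact and contains $0$. The \emph{pieces} of the closed set $E$ are its
singletons and the connected components of $\R\setminus E$. An
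\emph{$(H,E)$-cell} is a set
$\{x\mid h(x)\in J_h\text{ for all }h\in H\}$, where each $J_h$ is a
piece. A set is \emph{cellular} if it is a union of $(H,E)$-cells for
some $H$ and $E$.
\end{definition}

\begin{theorem}\label{thm-cells}
Cellular sets belong to $\fsgd$ and are closed under first-order
definitions. Every set definable in $\cW_r$ is cellular.
\end{theorem}

\begin{proof}
The nonempty $(H,E)$-cells partition $\R^n$, and enlarging $H$ or $E$
refines this partition. Cellular sets are thus closed under Boolean
operations. There are countably many cells, each given by finitely many
linear inequalities. Hence a cellular set and its complement are both in
$F_\sigma$. Permuting, identifying or adding variables amounts to
composing the forms of $H$ with an integer linear map.

It remains to project out a variable, say $x_n$. We may assume $H=-H$ and
$E_0=-E_0$. A cell is then given by finitely many constraints $h(x)<e$ or
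$h(x)\leq e$, with $h\in H$ and $e\in E$. Let $c_h$ be the coefficient of
$x_n$ in $h$. By Fourier--Motzkin elimination, the projection of the cell
is given by inequalities whose forms belong to
\[
H'=\{h\in H\mid c_h=0\}\cup\{c_gh-c_hg\mid g,h\in H\},
\]
and whose constants belong to $E'=\Z+E_0'$, where
\[
E_0'=E_0\cup\bigcup_{g,h\in H}(c_gE_0-c_hE_0).
\]
The set $E_0'$ is countable and compact, and $(H',E')$ does not depend on
the cell. The projection of any union of $(H,E)$-cells is therefore a
union of $(H',E')$-cells.

Finally, addition, order and all subsets of $\Z^n$ are cellular with
$E_0=\{0\}$, and $r^{-\ell\N}$ is cellular with $E_0=r^{-\N}\cup\{0\}$.
\end{proof}

\section{Flat Automata and their Properties}
\label{sec-flat}

We now turn to the converse. Let $X\subseteq\R^n$ be recognizable, and
let $\cA$ be a complete deterministic automaton that accepts its
encodings, with transition function $\delta$. Such an automaton always
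exists if a Muller acceptance condition is allowed~\cite{McN66}.

\subsection{The Sets Accepted from States}

For $w=d_1\cdots d_k\in\Sigma^*$, let $[w]=\sum_i r^{k-i}d_i$ and
$f_w(x)=r^{-k}([w]+x)$. We have $f_{uw}=f_u\circ f_w$, and the cubes
$f_w(I^n)$ with $|w|=k$ cover $I^n$.

Let $Q$ be the set of states reached by the words $w_I\star w$, where
$w_I$ denotes some $z\in\Z^n$ and $w\in\Sigma^*$. From such a state $q$,
a word of $\Sigma^\omega$ is accepted exactly when its value belongs to
$X_q=\{x\in I^n\mid z+f_w(x)\in X\}$. This set thus depends only on $q$.
It is definable in $\str{\cR_0,X}$, hence recognizable, and
\begin{equation}\label{eq-zoom}
x\in X_{\delta(q,w)}\iff f_w(x)\in X_q
\qquad(q\in Q,\ w\in\Sigma^*,\ x\in I^n).
\end{equation}
The \emph{local structure} of $X$ is
$\cL_X=\str{\cR_0,(X_q)_{q\in Q}}$. It defines the same sets as the
expansion of $\cR_0$ by all the sets $X\cap(z+I^n)$ with $z\in\Z^n$. In
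particular, $\cL_X\equiv\str{\cR_0,X}$ when $X$ is bounded.

We write $X_q[p,v]=\{s\in\R\mid p+sv\in X_q\}$, and will work under the
following hypothesis.
\begin{itemize}
\item[(N)]
For all $q\in Q$ and $p,v\in\Q^n$ with $v\neq0$, the boundary of
$X_q[p,v]$ is nowhere dense.
\end{itemize}
By (C) and (D), it holds whenever $X$ is weakly recognizable. The rest of
this section uses only (N), property~\eqref{eq-zoom}, and the
recognizability of the finitely many sets $X_q$.

\subsection{Loops and Flatness}

A set $Y\subseteq I^n$ \emph{separates} two points of $I^n$ if it
contains exactly one of them. It is \emph{invariant along} a subspace $U$
if it separates no $x,y\in I^n$ with $y-x\in U$. Invariance along a
vector $v$ means invariance along $\R v$. For $a\in I^n$ and
$0<\lambda\leq1$, the set $Y$ is \emph{$(a,\lambda)$-stable} if it
separates no $x\in I^n$ from $a+\lambda(x-a)$. It is \emph{conical at
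$a$} if it is $(a,\lambda)$-stable for all rational $\lambda\in(0,1]$.
When $Y$ is recognizable and $U$, $a$, $\lambda$ are rational, any
failure of these properties is witnessed by rational points, by (A)
and~(B).

A \emph{loop} at $q\in Q$ is a word $u\in\Sigma^+$ such that
$\delta(q,u)=q$. A state that has a loop is \emph{recurrent}. The
\emph{center} of $u$ is the rational point $a=[u]/(r^{|u|}-1)$, which is
the value of $u^\omega$. Since $f_u(x)=a+r^{-|u|}(x-a)$, the set $X_q$ is
$(a,r^{-|u|})$-stable.

\begin{definition}
For a recurrent state $q$, let $A_q$ be the affine hull of the centers of
the loops at $q$, and let $U_q=A_q-A_q$ be its direction. The automaton
$\cA$ is \emph{flat} if $X_q$ is invariant along $U_q$ for every
recurrent $q\in Q$.
\end{definition}

In a closed cube, invariance along several vectors does not in general
imply invariance along their span: consider a corner of a square. This
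difficulty does not arise for $U_q$.

\begin{lemma}\label{lem-span}
If $X_q$ is invariant along vectors $v_1,\ldots,v_d$ that span $U_q$,
then it is invariant along $U_q$.
\end{lemma}

\begin{proof}
Let $J$ be the set of coordinates that do not vanish on $U_q$. For
$i\in J$, two centers differ in coordinate $i$. In this coordinate, some
loop therefore has a digit other than $0$, and some loop has a digit
other than $r-1$. Concatenating such loops gives a loop $u$ whose center
$a$ satisfies $0<a_i<1$ for all $i\in J$.

Let $x,y\in I^n$ with $y-x=\sum_j\mu_jv_j$, and put
$x^{(j)}=x+\mu_1v_1+\cdots+\mu_jv_j$ for $0\leq j\leq d$. For large $k$,
all the points $f_u^k(x^{(j)})$ belong to $I^n$. Indeed, their
coordinates in $J$ tend to those of $a$, and their other coordinates are
those of $f_u^k(x)$. Consecutive points differ by a multiple of some
$v_j$, so $X_q$ does not separate $f_u^k(x)$ from $f_u^k(y)$.
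By~\eqref{eq-zoom}, it does not separate $x$ from $y$.
\end{proof}

For each recurrent state $q$, choose any loop at $q$ and call its center
$a_q$. The automaton determines the local structure as follows.

\begin{theorem}\label{thm-tri}
Assume \emph{(N)}.
\begin{enumerate}
\item
If $\cA$ is flat and $X_q$ is conical at $a_q$ for every recurrent $q$,
then $\cL_X\equiv\cR_0$.
\item
If $\cA$ is flat and $X_q$ is not conical at $a_q$ for some recurrent
$q$, then $\cL_X\equiv\cR_\ell$ for some integer $\ell\geq1$.
\item
If $\cA$ is not flat, then $\cL_X\equiv\cR_\infty$.
\end{enumerate}
\end{theorem}

The three conclusions exclude each other. Indeed, $\cR_0$ does not define
$r^{-\ell\N}$, by quantifier elimination, and $\cR_\infty$ differs from
$\cR_0$ and $\cR_\ell$ by Lemma~\ref{lem-full} and
Theorem~\ref{thm-cells}. We split the proof into five lemmas, in all of
which (N) is assumed.

\subsection{The Flat Case}

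\begin{lemma}\label{lem-upper}
Let $\cA$ be flat and $\ell\in\N$. For every recurrent $q$, assume that
$X_q$ is $(a_q,r^{-\ell})$-stable if $\ell\geq1$, and conical at $a_q$ if
$\ell=0$. Then all the sets $X_q$ are definable in $\cR_\ell$.
\end{lemma}

\begin{proof}
Say that $q'\in Q$ is \emph{below} $q$ if $q'$ is reachable from $q$ but
$q$ is not reachable from $q'$. We argue by induction on this order. If
$q$ is not recurrent, then
$X_q=\bigcup_{d\in\Sigma}f_d(X_{\delta(q,d)})$ and each $\delta(q,d)$ is
below $q$.

Let $q$ be recurrent and $a=a_q$. By flatness, $X_q\cap A_q$ is empty or
equal to $I^n\cap A_q$, so it is enough to define $X_q\setminus A_q$. Let
$\pi:\R^n\to\R^n$ be a rational linear map with kernel $U_q$, and let
$\nu(x)=\|\pi(x-a)\|$. Thus $\nu$ vanishes exactly on $A_q$.

The polytope $P=\pi(I^n-a)$ contains $0$. It is therefore given by
finitely many linear inequalities $g(p)\leq\beta$ with $\beta\geq0$.
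Choose a rational $\varepsilon>0$ such that those with $\beta>0$ hold
whenever $\|p\|\leq\varepsilon$. Then
\begin{equation}\label{eq-cone}
p\in P,\quad\mu>0,\quad\|\mu p\|\leq\varepsilon
\quad\Longrightarrow\quad\mu p\in P.
\end{equation}
If $\ell\geq1$, put $\rho=r^{-\ell}$ and $\Lambda=\rho^{\N}$. If
$\ell=0$, put $\rho=1/r$ and $\Lambda=\Q\cap(0,1]$. In both cases, $X_q$
is $(a,t)$-stable for all $t\in\Lambda$.

We first show that $Y=\{y\in X_q\mid\nu(y)\geq\rho\varepsilon\}$ is
definable in $\cR_\ell$. Take $k\geq1$ so large that $\nu$ varies by less
than $\rho\varepsilon$ on each cube $f_w(I^n)$ with $|w|=k$. If such a
cube meets $Y$, then it is disjoint from $A_q$. The word $w$ is then not
a prefix of a loop at $q$, since the center of that loop would lie in the
cube. Hence $\delta(q,w)$ is below $q$. The trace of $X_q$ on the cube is
$f_w(X_{\delta(q,w)})$, which is definable by induction. It follows that
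$Y$ and $T=\pi(Y-a)$ are definable in $\cR_\ell$.

Next, we claim that for all $x\in I^n$,
\begin{equation}\label{eq-rebuild}
x\in X_q\setminus A_q\iff\pi(x-a)\in tT\text{ for some }t\in\Lambda.
\end{equation}
Observe that if $y\in I^n$, $t\in\Lambda$ and $\pi(x-a)=t\pi(y-a)$, then
$X_q$ does not separate $x$ from $y$. Indeed, the point $a+t(y-a)$ is not
separated from $y$ by stability, nor from $x$ by flatness. Since
$0\notin T$, this gives the implication from right to left. Conversely,
let $x\in X_q\setminus A_q$. If $\nu(x)\geq\rho\varepsilon$, take $t=1$.
Otherwise, take $t\in\rho^{\N}$ with
$\rho\varepsilon\leq\nu(x)/t<\varepsilon$. By~\eqref{eq-cone}, we have
$\pi(x-a)/t=\pi(y-a)$ for some $y\in I^n$, and the observation gives
$y\in Y$. This proves~\eqref{eq-rebuild}.

It remains to express ``$p\in tT$'' without multiplying variables.
Suppose $\ell\geq1$. For $t\in\rho^{\N}$, multiplication by $t$ is an
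isomorphism from $\cR_\ell$ onto
$\str{\R,+,\leq,t,\,\rho^{\N}\cap(0,t]}$. In a formula for $T$, replace
the constant $1$ by a new variable $t$, and each atom $s\in\rho^{\N}$ by
$s\in\rho^{\N}\wedge s\leq t$. The result defines $tT$ uniformly in
$t\in\rho^{\N}$, so \eqref{eq-rebuild} is a definition in $\cR_\ell$.

If $\ell=0$, replacing $1$ by $t$ likewise defines $tT$ for all real
$t>0$. Let $X'$ be the set of $x\in I^n$ such that $\pi(x-a)\in tT$ for
some real $t\in(0,1]$. It is definable in $\cR_0$. For rational
$x\in X'$, the witness $t$ can be taken rational by~(B). Hence $X'$ and
$X_q\setminus A_q$ have the same rational points, and are equal by~(B).
\end{proof}

The next two lemmas recover the powers of $r$ from the sets $X_q$.
Results of this kind are due to B\`es~\cite{Bes97} over the integers, and
to Bell and Block Gorman~\cite{BBG23} for sets with a countable closure.
Neither lemma assumes flatness.

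\begin{lemma}\label{lem-powers}
If $X_q$ is not conical at the center of some loop at $q$, then $r^{-\N}$
is definable in $\cL_X$.
\end{lemma}

\begin{proof}
Let the loop have center $a$ and length $m$, and let $\rho=r^{-m}$. There
is a rational $x\in I^n$, with $x\neq a$, such that
$S=X_q[a,x-a]\cap(0,1]$ is neither empty nor equal to $(0,1]$. For
$s\in(0,1]$, we have $s\in S$ if and only if $\rho s\in S$. Thus $S$
extends uniquely to a set $S^*\subseteq(0,\infty)$ with $\rho S^*=S^*$.
Let $B$ be the boundary of $S^*$ in $(0,\infty)$. It is nonempty,
satisfies $\rho B=B$, and is nowhere dense by~(N). Hence, for some
rational $c>0$, the set
\[
G=\{s\in B\mid(s,(1+c)s)\cap B=\emptyset\}
\]
is nonempty. We have $\rho G=G$, and two distinct elements of $G$ differ
by a factor of at least $1+c$.

Call a set \emph{definable near $0$} if its intersection with $(0,\eta)$
is definable in $\cL_X$ for some rational $\eta>0$. The set $G$ has this
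property, with $\eta=1/(1+c)$. The set $C=G\cap[\rho\eta,\eta)$ is
nonempty, finite and recognizable, so it consists of rational numbers.
Moreover, $G=C\rho^{\Z}$. It follows that
$G'=Cr^{\Z}=\bigcup_{0\leq j<m}r^jG$ is definable near $0$, and so is
\[
\Gamma=\bigcap_{\gamma\in C}\gamma^{-1}G'=\{t>0\mid tG'\subseteq G'\}.
\]
Clearly, $r^{\Z}\subseteq\Gamma$. Conversely, let $t\in\Gamma$ and
$\gamma\in C$. Then $t$ is rational, and the numbers
$\gamma,\gamma t,\gamma t^2,\ldots$ lie in finitely many cosets of
$r^{\Z}$. Thus $t^i\in r^{\Z}$ for some $i\geq1$. Since $r$ is not a
perfect power, this forces $t\in r^{\Z}$. Hence $r^{\Z}$ is definable
near $0$, and a rational rescaling yields $r^{-\N}$.
\end{proof}

\begin{lemma}\label{lem-period}
If $r^{-\N}$ is definable in $\cL_X$, then there is $\ell\geq1$ such that
$r^{-\ell\N}$ is definable in $\cL_X$ and $X_q$ is
$(a_q,r^{-\ell})$-stable for every recurrent $q$.
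\end{lemma}

\begin{proof}
Let $q$ be recurrent, let $m$ be the length of its chosen loop, and let
$x\in I^n$ be rational. For $k\in\N$, let $\chi(k)$ be the truth value of
$a_q+r^{-k}(x-a_q)\in X_q$. We have $\chi(k+m)=\chi(k)$ for all $k$, so
the least period $m_{q,x}$ of $\chi$ divides $m$. For $t=r^{-k}$, the
formula
\[
\bigwedge_{0\leq j<m}\bigl(a_q+t\,r^{-j}(x-a_q)\in X_q
\;\leftrightarrow\;a_q+r^{-j}(x-a_q)\in X_q\bigr)
\]
states that $\chi$ is invariant under a shift by $k$, i.e., that
$m_{q,x}$ divides $k$. Thus $r^{-m_{q,x}\N}$ is definable in $\cL_X$.

The numbers $m_{q,x}$ take finitely many values. Let $\ell$ be their
least common multiple. Then $r^{-\ell\N}$ is a finite intersection of
definable sets. Stability holds at all rational points, hence everywhere.
\end{proof}

\subsection{The Non-Flat Case}

We first show that a boundary point followed by a gap of length
proportional to $t$ lies in a lattice of mesh proportional to $t$.

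\begin{lemma}\label{lem-lattice}
Let $q\in Q$, $v\in\Z^n\setminus\{0\}$, $M\in\N\setminus\{0\}$, and let
$c>0$ be rational. Put
\[
G(p,t)=\{s\in\partial X_q[p,v]\mid(s,s+ct)\cap\partial X_q[p,v]=\emptyset\}.
\]
There is an integer $N\geq2$ such that $G(p,t)\subseteq(t/N)\Z$ for all
$t\in r^{-\N}$ and all $p\in(t/M)\Z^n$.
\end{lemma}

\begin{proof}
Let $t=r^{-k}$, $s\in G(p,t)$ and $j=\lfloor s/t\rfloor$. Write
$p/t+jv=z+p_0$, with $z\in\Z^n$ and $p_0$ in the finite set
$[0,1)^n\cap(1/M)\Z^n$. Consider
\[
S=\{\tau\in[-1,c+1]\mid t(j+\tau)\in X_q[p,v]\}
 =\{\tau\in[-1,c+1]\mid p_0+\tau v\in r^kX_q-z\}.
\]
The points $p_0+\tau v$ stay in a box that depends only on $v$ and $c$.
By~\eqref{eq-zoom}, the set $r^kX_q-z$ is a union of sets $z'+X_{q'}$
with $z'\in\Z^n$ and $q'\in Q$, and only finitely many sets of this form
meet the box. Hence $S$ belongs to a finite family of bounded
recognizable sets, which does not depend on $t$, $p$ or $s$.

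The number $\sigma=s/t-j\in[0,1)$ satisfies $\sigma\in\partial S$ and
$(\sigma,\sigma+c)\cap\partial S=\emptyset$. For each $S$ in the family,
the numbers with these two properties are at least $c$ apart. They form a
finite recognizable set, and are thus rational. It suffices to take for
$N$ a common denominator of all of them.
\end{proof}

\begin{lemma}\label{lem-wild}
If $\cA$ is not flat, then $D$ is definable in $\cL_X$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-span}, some state $q$ has loops $u$ and $u'$, with
centers $a\neq b$, such that $X_q$ is not invariant along $b-a$.
Replacing the loops by powers, we may assume that they have the same
length $m$. Let $\rho=r^{-m}$. There are rational points $x,y\in I^n$,
separated by $X_q$, such that $y-x=\mu(b-a)$ with $\mu>0$.

The first step is to define $r^{-\N}$. For the rational number
$\lambda=1/(1+\mu)$, we have
\[
a+\lambda(y-a)=b+\lambda(x-b).
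\]
If $X_q$ were conical at both $a$ and $b$, it would separate this point
neither from $y$ nor from $x$, which is impossible. Hence
Lemma~\ref{lem-powers} applies.

The second step is to copy a boundary point. Let
$v=[u']-[u]=(r^m-1)(b-a)$, and write $y=x+\theta v$ with $\theta>0$. Let
$B$ be the boundary of $X_q[x,v]\cap[0,\theta]$ relative to $[0,\theta]$.
It is nonempty since $x$ and $y$ are separated, and it is nowhere dense
by~(N). Some component of $[0,\theta]\setminus B$ thus has an endpoint
$\sigma\in B$. Exchanging $u$ with $u'$ and $x$ with $y$ reverses the
segment. We may therefore assume that
$(\sigma,\sigma+c)\subseteq[0,\theta]\setminus B$ for some rational
$c>0$.

For $t\in r^{-\N}$, let $p_t=a+t(x-a)$, and let $G_t=G(p_t,t)$ be as in
Lemma~\ref{lem-lattice}. Since $p_t+sv$ is a rational affine function of
$(t,s)$, the sets $G_t$ are definable in $\cL_X$ uniformly in $t$. If $M$
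is a common denominator of the coordinates of $a$ and $x$, then
$p_t\in(t/M)\Z^n$. The lemma provides $N\geq2$ such that
$G_t\subseteq(t/N)\Z$ for all $t\in r^{-\N}$.

Now let $t=\rho^k$ and $e=\sum_{i=1}^k\epsilon_i\rho^i$, with
$\epsilon_i\in\{0,1\}$. Let $w$ be the concatenation of $k$ words, the
$i$-th of which is $u$ if $\epsilon_i=0$ and $u'$ otherwise. Since
$f_{u'}=f_u+\rho v$, we have
\[
f_w(x+sv)=p_t+(e+ts)v.
\]
As $\delta(q,w)=q$, it follows that for all $s\in[0,\theta]$,
\[
s\in X_q[x,v]\iff e+ts\in X_q[p_t,v].
\]
Hence $e+t\sigma\in G_t$. This holds in particular for $e=0$, so every
such $e$ belongs to the difference set $G_t-G_t$.

The last step is to take sums. Let $K_t$ be the set of sums of $r^m-1$
elements of $G_t-G_t$. It is definable uniformly in $t$. An element of
$\rho^k\Z\cap[0,1)$ has $k$ digits in base $r^m$, so it is a sum of
$r^m-1$ numbers whose $k$ digits are all $0$ or $1$. Therefore
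\begin{equation}\label{eq-sandwich}
K_t\subseteq(t/N)\Z\ \text{ for }t\in r^{-\N},
\qquad
K_t\supseteq t\Z\cap[0,1)\ \text{ for }t\in\rho^{\N}.
\end{equation}
We claim that, for $t\in r^{-\N}$ and $s\in I$,
\[
s\in t\Z\iff(\exists t'\in r^{-\N})(\exists h\in K_{t'})
\Bigl(t'\geq t\ \wedge\bigvee_{0\leq j<Nr^m}s=Nh+jt\Bigr).
\]
If the right-hand side holds, then $Nh\in t'\Z\subseteq t\Z$
by~\eqref{eq-sandwich}, so $s\in t\Z$. Conversely, let $s\in t\Z$. Choose
$t'\in\rho^{\N}$ with $t\leq t'<r^mt$, and let
$h=t'\lfloor s/(Nt')\rfloor$. Then $0\leq h\leq1/2$, so $h\in K_{t'}$
by~\eqref{eq-sandwich}. Moreover, $s-Nh$ is a multiple of $t$ that lies
in $[0,Nt')$. This proves the claim, which is a definition of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-tri}]
Case 1 is Lemma~\ref{lem-upper} with $\ell=0$. In case 2,
Lemmas~\ref{lem-powers} and~\ref{lem-period} give an $\ell$ such that
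$\cL_X$ defines $r^{-\ell\N}$, and Lemma~\ref{lem-upper} shows that
$\cR_\ell$ defines every $X_q$. In case 3, $\cL_X$ defines $D$ by
Lemma~\ref{lem-wild}, and $\cR_\infty$ defines every $X_q$ by
Lemma~\ref{lem-full}.
\end{proof}

\section{The Extensions That Can Be Handled with Weak Automata}
\label{sec-main}

Combining the two previous sections gives our main result.

\begin{theorem}\label{thm-main}
For every $n\geq1$ and $X\subseteq\R^n$, the following are equivalent.
\begin{enumerate}
\item $X$ is definable in $\cW_r$.
\item $X$ is recognizable and cellular.
\item Every set definable in $\str{\R,\Z,+,\leq,X}$ is weakly
recognizable.
\item $X$ is recognizable, and every subset of $[0,1]$ definable in
$\str{\R,+,\leq,1,X}$ belongs to $\fsgd$.
\end{enumerate}
If $X$ has a weak deterministic RVA $\cA$, then these conditions hold if
and only if $\cA$ is flat, and when they fail, $\str{\R,+,\leq,1,X}$
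defines every bounded recognizable set.
\end{theorem}

\begin{proof}
The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ follow from
Theorem~\ref{thm-cells} and facts (A) and~(C).

Assume 4, and let $\cA$ be as in Section~\ref{sec-flat}. For rational $p$
and $v\neq0$, the set $X_q[p,v]$ is bounded and definable in
$\str{\cR_0,X}$. A rational rescaling and translation send it into $I$,
so (N) holds by~(D). By Lemma~\ref{lem-full}, the third case of
Theorem~\ref{thm-tri} is excluded. Hence $\cA$ is flat and the sets $X_q$
are definable in $\cW_r$. We have
\[
X=\bigcup_{q\in Q}(Z_q+X_q),\qquad\text{where }
Z_q=\{z\in\Z^n\mid(X-z)\cap I^n=X_q\}.
\]
By (A), each $Z_q$ is recognizable, and hence definable in
$\str{\Z,+,\leq,V_r}$. This proves~1.

Finally, let $\cA$ be weak and deterministic, so that (N) holds. If $\cA$
is flat, Theorem~\ref{thm-tri} and the same decomposition give~1. If it
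is not, then $\cL_X\equiv\cR_\infty$. By Lemma~\ref{lem-full},
condition~4 fails and all bounded recognizable sets are definable.
\end{proof}

An expansion of $\str{\R,\Z,+,\leq}$ thus has only weakly recognizable
definable sets if and only if all its predicates are definable in
$\cW_r$. In particular, predicates that can be added separately can also
be added together.

The decision procedure of~\cite{BJW05} carries over to $\cW_r$ once it is
supplied with weak automata for $V_r$ and $r^{-\ell\N}$. Its correctness
requires only that the set defined by each subformula belong to $\fsgd$.
The automaton produced by the breakpoint construction is then inherently
weak, and can be made weak by changing its accepting states.

For bounded sets, we obtain a complete list of the possible structures.

\begin{corollary}\label{cor-bounded}
If $X\subseteq\R^n$ is bounded and weakly recognizable, then
$\str{\R,+,\leq,1,X}$ defines the same sets as $\cR_0$, as some
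$\cR_\ell$, or as $\cR_\infty$. The last case occurs exactly when $X$ is
not cellular. In particular, it occurs for every recognizable Cantor set,
i.e., every nonempty compact recognizable subset of $\R$ without interior
or isolated points.
\end{corollary}

\begin{proof}
Since $\cL_X\equiv\str{\cR_0,X}$, the first two claims follow from
Theorems~\ref{thm-tri} and~\ref{thm-main}. A recognizable Cantor set is
weakly recognizable by~(C), and its boundary is uncountable. The boundary
of a union of $(H,E)$-cells in $\R$ is countable, since it is contained
in the union of the sets $h^{-1}(E)$ with $h\in H\setminus\{0\}$.
\end{proof}

By Lemma~\ref{lem-full}, $\cR_\infty$ defines the same sets as the
expansion of $\cR_0$ by the base-$r$ digit predicate on $[0,1]$. The
corollary therefore answers positively the open question stated in the
introduction of~\cite{BH17}. For weakly recognizable sets, it also
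removes the hypothesis on Hausdorff dimension made in~\cite{BBG23}, and
identifies the structure obtained in the non-tame case.

\section{Deciding Flatness}
\label{sec-algo}

We now show that the criterion is effective. The transition table of a
complete automaton with $m$ states has at least $mr^n$ entries, so the
following bound is polynomial in the size of the input, even when $r$ and
$n$ vary.

\begin{theorem}\label{thm-algo}
Given a complete weak deterministic RVA with $m$ states for a set
$X\subseteq\R^n$, one can determine which case of Theorem~\ref{thm-tri}
holds in time polynomial in $mr^n$. Within this bound, one can thus
decide whether $X$ is definable in $\cW_r$ and, for bounded $X$, whether
it is definable in $\str{\R,+,\leq,1}$.
\end{theorem}

Two lemmas are needed. The first reduces the number of loops to consider.
The second replaces invariance and conicity by conditions that small
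automata can check, even though the centers may have exponentially large
denominators.

\begin{lemma}\label{lem-short}
For each recurrent $q$, one can compute in polynomial time $O(mr^n)$
loops at $q$, of length less than $2m$, whose centers have the affine
hull $A_q$.
\end{lemma}

\begin{proof}
For each $p$ in the strongly connected component of $q$, let $\alpha_p$
and $\beta_p$ be shortest words leading from $q$ to $p$ and from $p$ to
$q$. Take the loops $\alpha_p\beta_p$ for $p\neq q$, and the loops
$\alpha_pd\beta_{p'}$ for the transitions $\delta(p,d)=p'$ inside the
component. Let $A'$ be the affine hull of their centers.

The affine bijections that map $A'$ onto itself form a group. For a loop
$u$, the homothety $f_u$ belongs to this group if and only if the center
of $u$ is in $A'$. For each of the above transitions, the group thus
contains
\[
f_{\alpha_pd\beta_{p'}}\circ f_{\alpha_{p'}\beta_{p'}}^{-1}
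=f_{\alpha_p}\circ f_d\circ f_{\alpha_{p'}}^{-1}.
\]
Composing these maps along any loop $u$ at $q$ gives $f_u$, because
$\alpha_q$ is empty. Hence $A'=A_q$.
\end{proof}

\begin{lemma}\label{lem-tests}
Assume \emph{(N)}, and let $a$ and $b$ be centers of loops at $q$.
\begin{enumerate}
\item
$X_q$ is invariant along $b-a$ if and only if it separates no
$x,y\in I^n$ such that $x+r^{-k}b=y+r^{-k}a$ for some $k\in\N$.
\item
$X_q$ is conical at $a$ if and only if it separates no $x,y\in I^n$ such
that $(r+1)y=x+ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both conditions are clearly necessary. For the converses, it is enough to
consider a rational point $x\in I^n$.

For the first one, we may assume $a\neq b$. Let
$J=\{s\mid x+s(b-a)\in I^n\}$. If this interval is not a point, then by
(N) it contains an open interval $J'$ on which membership in $X_q[x,b-a]$
is constant. For $k$ large enough, every element of $J$ is joined to $J'$
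by steps of length $r^{-k}$ within $J$. These steps preserve membership,
which is thus constant on $J$.

For the second one, we use a density argument as in~\cite{BBB10}. The
condition states that $X_q$ is $(a,\lambda)$-stable for
$\lambda=1/(r+1)$. It is also $(a,\rho)$-stable for some $\rho=r^{-j}$
with $j\geq1$. Let $x\neq a$ and $S=X_q[a,x-a]$. Suppose that the ratio
of $s,s'\in(0,1]$ lies in the group $\lambda^{\Z}\rho^{\Z}$. Multiplying
$s$ and $s'$ by suitable nonnegative powers of $\lambda$ and $\rho$ makes
them equal, so $s\in S$ if and only if $s'\in S$. This group is dense in
$(0,\infty)$, because $r$ and $r+1$ are coprime. By (N), membership in
$S$ is constant on some open subinterval of $(0,1]$. It is therefore
constant on $(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-algo}]
For each recurrent $q$, compute the loops of Lemma~\ref{lem-short}, and
choose one of them, $u$, with center $a=a_q$. By Lemma~\ref{lem-span}, it
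suffices to perform the first test of Lemma~\ref{lem-tests} for the
center $b$ of each computed loop $u'$, and the second test once.

Each test involves an equation $\sum_jc_jx^{(j)}=0$ between points of
$I^n$, with integer coefficients such that $C=\sum_j|c_j|\leq2r+2$. Let
$d^{(j)}_1d^{(j)}_2\cdots$ be a word of value $x^{(j)}$. As
in~\cite{BRW98}, put $\gamma_0=0$ and
$\gamma_i=r\gamma_{i-1}+\sum_jc_jd_i^{(j)}$. We have
$\|r^i\sum_jc_jx^{(j)}-\gamma_i\|\leq C$, so the equation holds if and
only if $\|\gamma_i\|\leq C$ for all $i$. This can be monitored with
$(2C+1)^n\leq r^{4n}$ states.

The points $r^{-k}a$ and $r^{-k}b$ are the values of $0^ku^\omega$ and
$0^k(u')^\omega$. These pairs of words are produced by a generator with
$O(m^2)$ states, which has a waiting state that outputs zeros and must
eventually be left. For the second test, the generator just outputs
$u^\omega$.

Form the product of the monitor, the generator, and two copies of $\cA$
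that start in $q$ and read words for $x$ and $y$. Since $\cA$ is weak, a
separated solution exists if and only if some reachable vertex of the
product lies on a cycle, has its generator outside the waiting state, and
has exactly one copy of $\cA$ in an accepting state. This is a
reachability problem in a graph of size polynomial in $mr^n$.
\end{proof}

If the input is given in a base $r^e$, one first replaces the transitions
that leave each state of $Q$ by a tree of depth $e$ reading base-$r$
digits. The new states get the accepting status of the root. The result
is weak, has polynomial size and satisfies~\eqref{eq-zoom}, and its local
structure defines the same sets. The algorithm thus applies in every
base.

\section{Examples}

The compact set $\{(x,y)\in I^2\mid y-x\in r^{-\N}\cup\{0\}\}$ consists
of infinitely many segments that accumulate on the diagonal. It falls
under the second case of Theorem~\ref{thm-tri}. The function that maps
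$x>0$ to the largest element of $r^{\Z}$ not exceeding $x$ is also
definable in $\cW_r$. So is, for each fixed $k$, truncation to $k$
significant digits. Quantified linear arithmetic with this rounding
operation, with an unbounded exponent range, can therefore be decided
with weak automata.

In contrast, consider the compact recognizable set
$D\cup(\{0\}\times I)$. Its intersection with any line is a segment or a
countable compact set, so all its sections by lines are cellular. It
nevertheless defines $D$, and falls under the third case. The criterion
thus cannot be checked one line at a time, which is why
Lemma~\ref{lem-wild} uses a family of parallel lines. Both compact sets
above project onto $I$, and are outside the scope of the classification
in~\cite{BBG23}.

\section{Conclusions}

The theorem of Boigelot, Jodogne and Wolper holds for $\cW_r$, and for no
expansion of linear arithmetic that defines a set outside $\cW_r$. A tool
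based on weak automata can therefore accept a predicate given as a weak
deterministic RVA, and check in polynomial time whether every formula
built from it will stay weakly recognizable. We have not implemented this
test.

Two classification problems are not addressed here. First, we do not list
the structures generated by recognizable sets that violate~(N), although
Theorem~\ref{thm-main} shows that weak automata suffice for none of them.
Second, we do not classify the integer parts $Z_q$, which have no bearing
on weakness. Over the integers, Bell, Block Gorman and
Schulz~\cite{BBS25} proved that a recognizable $X\subseteq\N$ is either
definable in $\str{\N,+,r^{\N}}$ or such that $\str{\N,+,X}$ defines
$V_r$. Its extension to higher arity is left open in~\cite{Sch26}.
Corollary~\ref{cor-bounded} establishes the corresponding statement for
bounded weakly recognizable sets of real vectors, in every arity.

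\end{document}
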